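\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}

\begin{document}
\title{\sc A short proof of the Strichartz estimates for the fractional Schr\"odinger equation on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dinh's Strichartz estimates for the fractional Schr\"odinger equation, on $\R^d$ with a bounded metric and on closed manifolds, for all admissible exponents including the endpoints. The dispersive estimate is deduced from the flat one by Hadamard's recursion in a single normal chart. The dyadic frequencies are then summed by a telescoping convexity argument. Pseudo-differential operators, Fourier integral operators and the Littlewood-Paley theorem are not used.
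\end{abstract}

\section{Introduction and main results}
Let $(M,g)$ be a complete Riemannian manifold of dimension $d\geq1$, let $P=-\Delta_g$ and $\Lambda_g=\sqrt P$, and fix $\sigma\in(0,\infty)\setminus\{1\}$. The subject of this note is the space-time integrability of the solution $u(t)=e^{it\Lambda_g^\sigma}u_0$ of
\[
i\partial_tu+\Lambda_g^\sigma u=0,\qquad u(0)=u_0.
\]
Following \cite{Dinh}, we call a pair $(p,q)$ \emph{fractional admissible} if
\[
p\in[2,\infty],\qquad q\in[2,\infty),\qquad \frac2p+\frac dq\leq\frac d2,
\]
and we associate to it the exponents
\[
\gamma_{pq}=\frac d2-\frac dq-\frac\sigma p,\qquad
\gamma=\begin{cases}\gamma_{pq}+(\sigma-1)/p&\text{if }\sigma>1,\\ \gamma_{pq}&\text{if }\sigma<1.\end{cases}
\]
The first is the one dictated by scaling in flat space. Note that $\gamma\geq0$.

The first setting is $\R^d$ with a smooth metric whose inverse $G=(g^{jk})$ satisfies
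\begin{equation}\label{metric}
C^{-1}|\xi|^2\leq \xi\cdot G(x)\xi\leq C|\xi|^2,\qquad |\partial^\alpha G(x)|\leq C_\alpha
\end{equation}
for all $x,\xi\in\R^d$ and all multi-indices $\alpha$.

\begin{theorem}[{Dinh \cite[Theorem 1.1]{Dinh}}]\label{thm Rd}
Assume \eqref{metric}. For every bounded interval $I$ and every fractional admissible pair $(p,q)$ there is $C>0$ such that
\[
\|e^{it\Lambda_g^\sigma}u_0\|_{L^p(I,L^q(\R^d))}\leq C\|u_0\|_{H^\gamma(\R^d)},\qquad u_0\in H^\gamma(\R^d).
\]
\end{theorem}

The second setting is that of closed manifolds. In both settings the case $\sigma=2$ is due to Burq, G\'erard and Tzvetkov \cite{BGT}.

\begin{theorem}[{Dinh \cite[Theorem 1.2]{Dinh}}]\label{thm compact}
Let $(M,g)$ be smooth, compact and without boundary. For every bounded interval $I$ and every fractional admissible pair $(p,q)$ there is $C>0$ such that
\begin{equation}\label{strichartz}
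\|e^{it\Lambda_g^\sigma}u_0\|_{L^p(I,L^q(M))}\leq C\|u_0\|_{H^\gamma(M)},\qquad u_0\in H^\gamma(M).
\end{equation}
If $0\in I$, the weak solution of $i\partial_tu+\Lambda_g^\sigma u=F$ on $I\times M$ with $u(0)=u_0$ satisfies
\begin{equation}\label{source}
\|u\|_{L^p(I,L^q(M))}\leq C\big(\|u_0\|_{H^\gamma(M)}+\|F\|_{L^1(I,H^\gamma(M))}\big).
\end{equation}
\end{theorem}

Both theorems rest on a dispersive estimate at frequency $h^{-1}$ for times $|t|\lesssim h^{\sigma-1}$. In \cite{Dinh} it is obtained by the WKB method of \cite{BGT}. One expands a truncation of $(h\Lambda_g)^\sigma$ in pseudo-differential operators, composes these with Fourier integral operators, and solves a Hamilton-Jacobi equation and transport equations. One then proves $L^2$ bounds and stationary phase estimates for the resulting operators, and patches charts by a microlocal propagation lemma. The Littlewood-Paley theorem for $P$ is used to sum the frequencies. We know of no other proof for general $\sigma$; later work such as \cite{WZZ} quotes the dispersive estimate from \cite{Dinh}.

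Our proof replaces this by two short arguments, both given in full. The first (Theorem \ref{thm comparison}) bounds the kernel of $m(\Lambda_g)$ by finitely many \emph{flat} kernels when $\widehat m$ has small support. It does not involve $\sigma$, and the only operator it approximates is the solution operator of the ordinary wave equation. The second (Lemma \ref{lem sum}) sums the frequencies using only that $e^{-sP}$ is a contraction of $L^q$. Apart from basic facts on normal coordinates, elliptic regularity and the heat and flat wave equations, we quote two results: the decay of the Fourier transform of a curved surface measure, and the Keel-Tao theorem. These two are what the usual proof already requires in flat space.

\begin{rem}
The ideas come from the following sources.
\begin{itemize}
\item[1.] The recursion in Subsection \ref{sub hadamard} is Hadamard's, and our treatment is adapted from \cite[Section 17.4]{Hormander} and \cite{Sogge}. Expansions of the kernel of $m(\Lambda_g)$ in flat radial kernels are known; see Gariboldi and Gigante \cite{GG} and the references there. For $\sigma=2$, the Hadamard parametrix has been used to prove dispersive bounds by Blair, Huang and Sogge \cite{BHS}, on logarithmically longer times under a curvature assumption. Bernicot and Samoyeau \cite{BS} derived the estimates of \cite{BGT} from wave dispersion, with an arbitrarily small extra loss.
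\item[2.] Lemma \ref{lem sum} is a dual variant of the telescoping argument of Austin, Naor and Tessera \cite[Lemma 3.1]{ANT} for ergodic averages, which is in the spirit of Pisier's martingale inequalities \cite{Pisier}. Inequality \eqref{smooth} is the classical $2$-uniform smoothness of $L^q$; see \cite{BCL}.
\end{itemize}
Our contribution is to put these ideas in a form that gives the sharp estimates for every $\sigma\neq1$ in a few pages.
\end{rem}

Section \ref{sec Rd} proves Theorem \ref{thm Rd}, and Section \ref{sec compact} obtains Theorem \ref{thm compact} from the same argument. The appendix recalls why normal coordinates are uniform under \eqref{metric}.

\medskip
\textbf{Notation.} We write $\|\cdot\|_q$ for the norm of $L^q(M,d\mathrm{vol}_g)$; under \eqref{metric} it is equivalent to the Lebesgue norm. We set $\|u\|_{H^\gamma(M)}=\|(1+P)^{\gamma/2}u\|_2$, and $\|T\|_{1\to\infty}$ is the best constant in $\|Tv\|_\infty\leq C\|v\|_1$ for $v\in L^1\cap L^2$. The Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$. Implicit constants never depend on the parameter $h\in(0,1]$, on time variables, or on the base point $y\in M$.

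\section{Strichartz estimates on $(\R^d,g)$}\label{sec Rd}
In this section $M=(\R^d,g)$. We use only that $M$ is complete and has the following property, checked in Appendix \ref{app}.
\begin{itemize}
\item[(N)] There is $r_0\in(0,1]$ such that normal coordinates $z$ centred at any $y\in M$ form a chart on $B=\{|z|<2r_0\}$. In this chart the metric, its inverse and each of their derivatives are bounded uniformly in $y$.
\end{itemize}
On a complete manifold, $P$ is essentially self-adjoint on $C_0^\infty(M)$ and $e^{-sP}$ is a contraction of every $L^q$ for $s\geq0$ (see \cite{Strichartz}). Interior $L^2$ elliptic regularity and the Sobolev embedding $H^{2d}\subset L^\infty$, applied in the charts of (N), give
\begin{equation}\label{sobolev}
\|v\|_\infty\lesssim\|(1+P)^dv\|_2.
\end{equation}
By duality $(1+P)^{-d}$ also maps $L^1$ to $L^2$, so that
\begin{equation}\label{crude}
\|m(\Lambda_g)\|_{1\to\infty}\lesssim\sup_{\tau\geq0}\,(1+\tau^2)^{2d}|m(\tau)|.
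\end{equation}

\subsection{Reduction to a dispersive estimate}

\begin{prop}\label{prop reduction}
Suppose that for every even $\varphi\in C_0^\infty(\R\setminus\{0\})$ there is $t_0>0$ such that
\begin{equation}\label{dispersive}
\|e^{it\Lambda_g^\sigma}\varphi(h\Lambda_g)\|_{1\to\infty}\lesssim h^{-d}(1+|t|h^{-\sigma})^{-d/2},\qquad |t|\leq t_0h^{\sigma-1}.
\end{equation}
Then \eqref{strichartz} holds on $M$ for all fractional admissible pairs.
\end{prop}

The proof needs the Keel-Tao theorem and a summation lemma. The former is stated in \cite[Theorem 1.2]{KT} without the parameter $A$, which is restored by rescaling time.

\begin{theorem}[Keel-Tao]\label{thm KT}
Let $\kappa,A>0$, and let $U(t)$, $t\in\R$, be a measurable family of contractions of $L^2(M)$ with $\|U(t)U(s)^*\|_{1\to\infty}\leq A|t-s|^{-\kappa}$ for $t\neq s$. If $p,q\in[2,\infty)$ and $1/p=\kappa(1/2-1/q)$, then
\[
\|U(t)f\|_{L^p(\R,L^q)}\leq C_{p,q}\,A^{1/2-1/q}\|f\|_2.
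\]
\end{theorem}

\begin{lem}\label{lem sum}
Fix an integer $n\geq0$, and for $0\leq k\leq n$ set
\[
\theta_k(\mu)=\frac{1-e^{-4^{-k}\mu}}2\prod_{j=k+1}^n\frac{1+e^{-4^{-j}\mu}}2.
\]
Then $\theta_k\geq\frac12(1-e^{-1})e^{-4/3}$ on $[4^k,4^{k+1}]$. Moreover, for $q\in[2,\infty)$ and $w_0,\dots,w_n\in L^2\cap L^q$,
\[
\Big\|\sum_{k=0}^n\theta_k(P)w_k\Big\|_q^2\leq(q-1)\sum_{k=0}^n\|w_k\|_q^2.
\]
\end{lem}

\begin{proof}
The lower bound follows from $\frac12(1+e^{-x})\geq e^{-x}$ for $x\geq0$. Next, for $a,b\in L^q$,
\begin{equation}\label{smooth}
\tfrac12\|a+b\|_q^2+\tfrac12\|a-b\|_q^2\leq\|a\|_q^2+(q-1)\|b\|_q^2.
\end{equation}
This is clear if $a,b$ are linearly dependent over $\R$. Otherwise $Q(x)=\|a+xb\|_q^q$ is positive on $\R$, and H\"older's inequality gives $Q''\leq q(q-1)Q^{1-2/q}\|b\|_q^2$. Hence $(Q^{2/q})''\leq\frac2qQ^{2/q-1}Q''\leq2(q-1)\|b\|_q^2$, which implies \eqref{smooth}.

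Now let $v_{-1}=0$ and
\[
v_k=\tfrac12(v_{k-1}+w_k)+\tfrac12e^{-4^{-k}P}(v_{k-1}-w_k),\qquad 0\leq k\leq n.
\]
Then $v_n=\sum_k\theta_k(P)w_k$. Since $\|\cdot\|_q^2$ is convex and $e^{-4^{-k}P}$ is a contraction, \eqref{smooth} gives $\|v_k\|_q^2\leq\|v_{k-1}\|_q^2+(q-1)\|w_k\|_q^2$. It remains to sum over $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop reduction}]
We first show that
\begin{equation}\label{dyadic}
\|e^{it\Lambda_g^\sigma}f\|_{L^p(I,L^q)}\lesssim h^{-\gamma}\|f\|_2\qquad\text{whenever } f=\mathbf 1_{[1,2)}(h\Lambda_g)f.
\end{equation}
Choose an even $\beta\in C_0^\infty(\R\setminus\{0\})$ with $0\leq\beta\leq1$ and $\beta=1$ on $[1,2]$, so that $f=\beta(h\Lambda_g)f$. We use \eqref{dispersive} with $\varphi=\beta^2$. At $t=0$ it says, by $TT^*$, that $\beta(h\Lambda_g):L^2\to L^\infty$ has norm $O(h^{-d/2})$. Together with H\"older's inequality, this proves \eqref{dyadic} for $p=\infty$.

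If $p<\infty$, admissibility means that $1/p=\kappa(1/2-1/q)$ for some $\kappa\in(0,d/2]$. Let $J$ be an interval of length $t_0h^{\sigma-1}$. By \eqref{dispersive}, Theorem \ref{thm KT} applies to $U(t)=\mathbf 1_J(t)e^{it\Lambda_g^\sigma}\beta(h\Lambda_g)$ with $A=Ch^{\sigma\kappa-d}$, and yields
\[
\|e^{it\Lambda_g^\sigma}f\|_{L^p(J,L^q)}\lesssim h^{-\gamma_{pq}}\|f\|_2.
\]
Since $I$ is covered by $O(1+h^{1-\sigma})$ such intervals, \eqref{dyadic} follows.

By density it suffices to prove \eqref{strichartz}, with a constant independent of $n$, when
\[
u_0=\mathbf 1_{[0,1)}(\Lambda_g)u_0+\sum_{k=0}^n\Pi_ku_0,\qquad\Pi_k=\mathbf 1_{[2^k,2^{k+1})}(\Lambda_g).
\]
By \eqref{sobolev}, the evolution of the first term is $O(\|u_0\|_2)$ in $L^2\cap L^\infty$ at each time, hence also in $L^p(I,L^q)$. The lower bound on $\theta_k$ lets us write $\Pi_ku_0=\theta_k(P)f_k$ with $f_k=\Pi_kf_k$ and $\|f_k\|_2\lesssim\|\Pi_ku_0\|_2$. Apply Lemma \ref{lem sum} to $w_k=e^{it\Lambda_g^\sigma}f_k$ for each $t$, then the triangle inequality in $L^{p/2}(I)$, and then \eqref{dyadic}:
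\[
\Big\|e^{it\Lambda_g^\sigma}\sum_k\Pi_ku_0\Big\|_{L^p(I,L^q)}^2
\leq(q-1)\sum_k\|e^{it\Lambda_g^\sigma}f_k\|_{L^p(I,L^q)}^2
\lesssim\sum_k4^{k\gamma}\|\Pi_ku_0\|_2^2\leq\|u_0\|_{H^\gamma}^2.\qedhere
\]
\end{proof}

\subsection{The Hadamard approximation}\label{sub hadamard}
It remains to prove \eqref{dispersive}. For an even Schwartz function $m$ on $\R$, put
\[
K[m](z)=(2\pi)^{-d}\int_{\R^d}e^{iz\cdot\xi}m(|\xi|)\,d\xi,\qquad
Dm(\tau)=\frac{m'(\tau)}{2\tau}=\frac12\int_0^1m''(\rho\tau)\,d\rho.
\]
Thus $K[m]$ is the flat kernel of the multiplier $m$, and $D$ is differentiation with respect to $\tau^2$. The operator $D$ is continuous on the space of even Schwartz functions, and therefore so is the norm
\[
\|m\|_*=\|m\|_{L^2(\R)}+\sum_{k=0}^{3d}\|K[D^km]\|_{L^\infty(\R^d)}.
\]

\begin{theorem}\label{thm comparison}
There is $C>0$ such that $\|m(\Lambda_g)\|_{1\to\infty}\leq C\|m\|_*$ for every even Schwartz function $m$ with $\operatorname{supp}\widehat m\subset[-r_0,r_0]$.
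\end{theorem}

We first explain how this gives the dispersive estimate.

\begin{proof}[Proof of \eqref{dispersive}]
Choose $t_0>0$ so that $4t_0\sigma|\tau|^{\sigma-1}\leq r_0$ on $\operatorname{supp}\varphi$. Put $\lambda=th^{-\sigma}$, so that $h|\lambda|\leq t_0$. For even $\phi\in C_0^\infty(\R\setminus\{0\})$ let
\[
m_\phi(\tau)=e^{i\lambda|h\tau|^\sigma}\phi(h\tau).
\]
We must bound $m(\Lambda_g)$ for $m=m_\varphi$.

Recall that the Fourier transform of a smooth compactly supported density on a hypersurface of $\R^{d+1}$ with nonvanishing Gaussian curvature is $O((1+|\zeta|)^{-d/2})$ at $\zeta\in\R^{d+1}$ (see \cite[Chapter VIII, Theorem 1]{Stein}). This applies to the graph of $|\xi|^\sigma$ over $\xi\neq0$, whose Hessian determinant $\sigma^d(\sigma-1)|\xi|^{d(\sigma-2)}$ does not vanish. After scaling, for each fixed $\phi$,
\[
\|K[m_\phi]\|_{L^\infty}\lesssim h^{-d}(1+|\lambda|)^{-d/2}.
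\]
The same bound holds for every $K[D^km_\phi]$, by induction on $k$, because
\[
Dm_\phi=h^2m_{D\phi}+\tfrac{i\sigma}2h^2\lambda\,m_{|\cdot|^{\sigma-2}\phi}
\]
and both coefficients are bounded. Finally $\|m\|_{L^2}\lesssim h^{-1/2}\leq h^{-d/2}$, while $1+|\lambda|\lesssim h^{-1}$. Hence
\begin{equation}\label{flat}
1+\|m\|_*\lesssim h^{-d}(1+|\lambda|)^{-d/2}.
\end{equation}

We now remove the tail of $\widehat m$. Fix an even $\chi\in C_0^\infty((-r_0,r_0))$ equal to $1$ on $[-r_0/2,r_0/2]$, and write $m=m_0+m_1$ with $\widehat m_0=\chi\widehat m$. For $|s|\geq r_0/2$,
\[
\partial_s^j\widehat m(s)=h^{-1-j}\int e^{-i(s/h)\Phi(\tau)}(-i\tau)^j\varphi(\tau)\,d\tau,\qquad\Phi(\tau)=\tau-\frac{h\lambda}s|\tau|^\sigma.
\]
On $\operatorname{supp}\varphi$ each derivative of $\Phi$ is uniformly bounded, and $\Phi'\geq1/2$ by the choice of $t_0$. Integration by parts gives $|\partial_s^j\widehat m(s)|\leq C_{j,l}\,h^{-1-j}(h/|s|)^l$ for all $j,l$. So $m_1$ stays in a bounded set of the Schwartz space. Consequently $\|m_1\|_*\lesssim1$, and $\|m_1(\Lambda_g)\|_{1\to\infty}\lesssim1$ by \eqref{crude}. Theorem \ref{thm comparison}, applied to $m_0=m-m_1$, now gives $\|m(\Lambda_g)\|_{1\to\infty}\lesssim1+\|m\|_*$, and \eqref{flat} concludes.
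\end{proof}

\begin{proof}[Proof of Theorem \ref{thm comparison}]
We approximate the wave issued from a point $y\in M$ by flat waves with variable amplitudes, up to a bounded error, and then integrate against $\widehat m$. Throughout, $N=3d$ and $|s|\leq r_0$.

\medskip\noindent\textbf{Step 1: The flat waves.}
For $\mu\geq0$ consider the smooth functions
\[
c_k(s,\mu)=\partial_\mu^k\cos(s\sqrt\mu)\quad(k\geq0),\qquad c_{-1}(s,\mu)=\int_0^\mu\cos(s\sqrt\nu)\,d\nu.
\]
Let $E_k(s)$ be the tempered distribution on $\R^d_z$ with Fourier transform $c_k(s,|\xi|^2)$. It is smooth and even in $s$. For $k\geq0$ we have
\begin{equation}\label{identities}
(\partial_s^2-\Delta)E_k=-kE_{k-1},\qquad 2\nabla E_k=zE_{k-1},
\end{equation}
where $\Delta$ and $\nabla$ are the flat operators. The first identity comes from differentiating $(\partial_s^2+\mu)c_0=0$ $k$ times in $\mu$. The second comes from $\nabla_\xi\big(c_{k-1}(s,|\xi|^2)\big)=2\xi\,c_k(s,|\xi|^2)$.

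The distribution $E_0(s)$ solves the flat wave equation with data $(\delta_0,0)$, so it is supported in $\{|z|\leq|s|\}$. Differentiating $c_1(s,\mu)=-\frac s2\int_0^sc_0(r,\mu)\,dr$ in $\mu$ gives $E_{k+1}(s)=-\frac s2\int_0^sE_k(r)\,dr$ for $k\geq0$. Hence for $k\geq1$, $E_k(s)$ is also supported in $\{|z|\leq|s|\}$, and $E_k(0)=0$. Finally $|c_N(s,\mu)|\lesssim(1+\mu)^{-N/2}$, so Plancherel's theorem gives, in the flat Sobolev norm,
\begin{equation}\label{EN}
\|E_N(s)\|_{H^{2d}}\lesssim1.
\end{equation}

\medskip\noindent\textbf{Step 2: The amplitudes.}
In normal coordinates $z\in B$ centred at $y$ we have $P=-\Theta^{-1}\operatorname{div}(\Theta G\nabla\,\cdot\,)$, where $G=g^{-1}$, $\Theta=\sqrt{\det g}$ and $\Theta(0)=1$. The Gauss lemma says that $G(z)z=z$. By \eqref{identities}, it follows that $G\nabla E_k=\nabla E_k=\frac12zE_{k-1}$. For $a\in C^\infty(B)$ and $k\geq0$, the product rule and \eqref{identities} therefore give
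\begin{equation}\label{product}
(\partial_s^2+P)(aE_k)=(Pa)E_k-(La+ka)E_{k-1},\qquad La:=\Theta^{-1/2}z\cdot\nabla(\Theta^{1/2}a).
\end{equation}
Define
\[
a_0=\Theta^{-1/2},\qquad a_k(z)=\Theta^{-1/2}(z)\int_0^1\rho^{k-1}\big(\Theta^{1/2}Pa_{k-1}\big)(\rho z)\,d\rho\quad(k\geq1).
\]
By (N), these functions and each of their derivatives are bounded on $B$ uniformly in $y$. We have $La_0=0$, and $La_k+ka_k=Pa_{k-1}$ for $k\geq1$, since
\[
(z\cdot\nabla+k)\int_0^1\rho^{k-1}f(\rho z)\,d\rho=\int_0^1\partial_\rho\big(\rho^kf(\rho z)\big)\,d\rho=f(z).
\]
The distribution $W(s)=\sum_{k=0}^Na_kE_k(s)$ is supported in $\{|z|\leq r_0\}$, so it extends by zero to $M$. The sum of the identities \eqref{product} telescopes:
\begin{equation}\label{wave}
(\partial_s^2+P)W=R:=(Pa_N)E_N,\qquad W(0)=\delta_y,\qquad\partial_sW(0)=0.
\end{equation}
By \eqref{EN}, $\|(1+P)^dR(s)\|_2\lesssim1$.

\medskip\noindent\textbf{Step 3: The error.}
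Write $\scal{\cdot,\cdot}$ for the bilinear pairing defined by $d\mathrm{vol}_g$, and let $S(s)=\Lambda_g^{-1}\sin(s\Lambda_g)$, an operator of norm at most $|s|$ on $L^2$. For $v\in C_0^\infty(M)$, the function $\psi(r)=S(s-r)v$ is a smooth solution of $(\partial_r^2+P)\psi=0$. By \eqref{wave}, the derivative of $\scal{W'(r),\psi(r)}-\scal{W(r),\psi'(r)}$ is $\scal{R(r),\psi(r)}$. Integrating from $0$ to $s$ gives Duhamel's formula
\[
\scal{W(s),v}-\big(\cos(s\Lambda_g)v\big)(y)=\int_0^s\scal{S(s-r)R(r),v}\,dr.
\]
The right side is $O(\|v\|_1)$, because \eqref{sobolev} gives $\|S(s-r)R(r)\|_\infty\lesssim\|(1+P)^dR(r)\|_2\lesssim1$.

Since $m$ is even, $m(\tau)=\frac1{2\pi}\int\widehat m(s)\cos(s\tau)\,ds$. Applying $D^k$ to this formula shows that $K[D^km]=\frac1{2\pi}\int\widehat m(s)E_k(s)\,ds$. We may thus integrate Duhamel's formula against $\widehat m(s)/2\pi$ to obtain
\[
\big(m(\Lambda_g)v\big)(y)=\sum_{k=0}^N\int_Ba_k\,K[D^km]\,v\,d\mathrm{vol}_g+O\big(\|\widehat m\|_{L^1}\|v\|_1\big).
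\]
As $\widehat m$ is supported in $[-r_0,r_0]$, we have $\|\widehat m\|_{L^1}\lesssim\|m\|_{L^2}$. Hence $|(m(\Lambda_g)v)(y)|\lesssim\|m\|_*\|v\|_1$ uniformly in $y$, and the theorem follows by density.
\end{proof}

Theorem \ref{thm Rd} now follows from \eqref{dispersive} and Proposition \ref{prop reduction}.

\section{Strichartz estimates on compact manifolds}\label{sec compact}

\begin{proof}[Proof of Theorem \ref{thm compact}]
A closed manifold is complete and has positive injectivity radius. Its metric, written in normal coordinates, depends smoothly on the orthonormal frame that defines them, and the bundle of such frames is compact. So (N) holds, and Section \ref{sec Rd} proves \eqref{strichartz} without change. For \eqref{source}, write
\[
u(t)=e^{it\Lambda_g^\sigma}u_0-i\int_0^te^{i(t-s)\Lambda_g^\sigma}F(s)\,ds.
\]
By Minkowski's inequality and \eqref{strichartz}, the norm of the integral term in $L^p(I,L^q)$ is at most
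\[
\int_I\big\|e^{it\Lambda_g^\sigma}e^{-is\Lambda_g^\sigma}F(s)\big\|_{L^p_t(I,L^q)}\,ds\lesssim\int_I\|F(s)\|_{H^\gamma}\,ds.\qedhere
\]
\end{proof}

\begin{rem}
The same proof gives \eqref{strichartz} and \eqref{source} on every complete manifold satisfying (N). The estimates for the fractional wave equation and the well-posedness results of \cite{Dinh} are derived there from Theorem \ref{thm compact}, and we do not repeat those deductions.
\end{rem}

\appendix
\section{Normal coordinates}\label{app}
Assume \eqref{metric}. The metric is comparable to the flat one, hence complete. Its Christoffel symbols $\Gamma$ are bounded together with each of their derivatives. A geodesic solves $\ddot x=-\Gamma(x)(\dot x,\dot x)$ and has constant Riemannian speed, so $|\dot x(t)|\lesssim|\dot x(0)|$. Differentiate the equation with respect to the initial velocity $w$ and apply Gronwall's inequality on $0\leq t\leq1$. This shows that each derivative of positive order of $w\mapsto\exp_yw$ is bounded on $\{|w|\leq1\}$, uniformly in $y$.

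The differential of $\exp_y$ at $0$ is the identity. It therefore stays within $1/2$ of the identity on a ball whose radius is independent of $y$. On this ball $\exp_y$ is a diffeomorphism onto its image, and the pulled-back metric satisfies bounds of the form \eqref{metric} uniformly in $y$. The linear substitution $w=G(y)^{1/2}z$ gives (N).

\end{document}
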